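\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pd}{\partial}
\newcommand{\tb}{\bar\theta}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Stationary flows of a viscous heat-conductive gas through a curved wall:\\ large data and high Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
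We study the three-dimensional Navier--Stokes equations of a heat-conductive ideal gas which leaves a perturbed half-space through its boundary. We prove that a fast outflow removes the smallness assumptions of the existing theory. For any wall, any wall temperature, any deviation of the wall velocity from the far-field velocity and any initial perturbation in $H^3$, all of arbitrary size, the solution is global and tends to a stationary solution once the far-field speed is large enough. For exponentially localized perturbations the required speed is independent of the viscosity, the convergence is exponential, and the inviscid limit holds uniformly for all time. The stationary solution comes from an existence theorem which covers every supersonic far-field state and is uniform in the Mach and Reynolds numbers.
\end{abstract}

\begin{description}
\item[{\it Keywords:}] compressible Navier--Stokes equations, outflow problem, stationary solution, large data, asymptotic stability, inviscid limit
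\item[{\it 2020 Mathematics Subject Classification:}] 35B35; 35B40; 35Q30; 76N06; 76N10
\end{description}

\section{Introduction}

The density $\rho$, velocity $u$ and temperature $\theta$ of a viscous heat-conductive ideal gas satisfy
\begin{equation}\label{ns}
\begin{gathered}
\rho_t+\dv(\rho u)=0,\\
\rho(u_t+u\cdot\nabla u)+R\nabla(\rho\theta)=\nu Lu,\\
c_v\rho(\theta_t+u\cdot\nabla\theta)+R\rho\theta\dv u=\nu\kappa\Delta\theta+\nu Q(\nabla u),
\end{gathered}
\end{equation}
where
\[
Lu:=\mu\Delta u+(\mu+\lambda)\nabla\dv u,\qquad
Q(\nabla u):=\tfrac{\mu}{2}|\nabla u+\nabla u^{tr}|^2+\lambda(\dv u)^2 .
\]
The gas constants $\mu,\kappa,R>0$, $\lambda\ge-2\mu/3$, $\gamma>1$ and $c_v=R/(\gamma-1)$ are fixed throughout. Thus $Q\ge0$. The parameter $\nu\in(0,1]$ measures the dissipation. The gas occupies
\[
\Omega:=\{x=(x_1,x')\in\R^3\,;\,x_1>M(x')\}.
\]
We write $S=(\rho,u,\theta)$ and prescribe
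\begin{equation}\label{ibc}
S|_{t=0}=S_0,\qquad (u,\theta)(t,M(x'),x')=(u_b,\theta_b)(x'),\qquad \inf\theta_b>0 .
\end{equation}
The far-field state is
\[
S_+=(1,u_+,\theta_+),\qquad u_+=-Ue_1,\qquad U>0,\quad\theta_+>0,
\]
and its sound speed is $c_+:=\sqrt{\gamma R\theta_+}$. The far-field density has been normalized by dividing $\rho,\mu,\lambda,\kappa$ by it. Our hypotheses will imply the outflow condition $u_b\cdot n>0$, where $n$ is the outer normal. Hence $\rho$ takes no boundary value.

Matsumura \cite{Mat} classified the expected asymptotic states of the barotropic problem on a half-line. The stability of the stationary state for outflow was proved in \cite{KNZ}, its convergence rate in \cite{NNY}, and its stability in a flat half-space in \cite{KK}. The heat-conductive gas on a half-line was treated in \cite{KNNZ}. For a curved wall the stationary problem is no longer an ordinary differential equation. It was solved by Suzuki and Zhang \cite{SZ} for barotropic gases and by Li, Suzuki and Zhang \cite{LSZ} for \eqref{ns}. The latter paper is our starting point. It shows that if $U>c_+$, $M$ decays, and both the boundary strength and the initial perturbation are small, then a stationary solution exists and attracts the solution. The smallness there depends on the far-field state, the viscosity and the domain.

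Large data have been treated in one space dimension. Large perturbations of weak layers are allowed in \cite{Qin,WWZ}, and Wang, Wang and Yu \cite{WWY} recently determined all planar stationary solutions. In several dimensions, Nguyen and Zumbrun \cite{NZ} derived stability under small perturbations from an Evans function condition when the wall is flat. Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ} derived from such a condition the inviscid limit in curved domains on a finite time interval, and verified the condition for weak layers. The recent shock stability theorem of Kang, Kim and Lee \cite{KKL} also concerns small perturbations. We know of no earlier result for the three-dimensional outflow problem which gives global strong solutions for large data, or which is uniform in both time and viscosity.

This paper proves results of both kinds. Apart from regularity and positivity, the large-data theorem asks only that $U$ be large.

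\subsection{Notations}

We write $\|\cdot\|$ for the $L^2$ norm and $\langle x\rangle:=(1+|x|^2)^{1/2}$. The space $C_b^2$ consists of the $C^2$ functions which are bounded together with their first two derivatives. We set $\mu_1:=2\mu+\lambda$ and
\[
z(x):=x_1-M(x').
\]
For $y\in\overline\Omega$, the \emph{cell} $B(y)$ is the set of $x\in\Omega$ such that $|z(x)-z(y)|$, $|x_2-y_2|$ and $|x_3-y_3|$ are less than $1$. For $\beta\ge0$ and functions on $\Omega$ or on $(0,T)\times\Omega$, let
\[
\|f\|_{k,\beta}:=\sup_y e^{\beta z(y)}\|f\|_{W^{k,6}(B(y))},\qquad
\|f\|_{Y_\beta}:=\sup_{y,I} e^{\beta z(y)}\|f\|_{L^6(I\times B(y))},
\]
where $I\subset(0,T)$ ranges over intervals of length at most $1$. For a triple $\Phi=(\vp,\psi,\zeta)$, let
\begin{align*}
[\Phi]_\beta&:=\|\vp\|_{1,\beta}+\|(\psi,\zeta)\|_{2,\beta},\\
\|\Phi\|_{X_\beta}&:=\sup_t\|\vp(t)\|_{1,\beta}+\|(\pd_t\Phi,\psi,\zeta,\nabla\psi,\nabla\zeta,\nabla^2\psi,\nabla^2\zeta)\|_{Y_\beta}.
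\end{align*}
These two norms are equivalent on functions independent of $t$. We take $T=\infty$ unless another value is indicated.

A \emph{strong solution} on $[0,T]$ is a solution with $\|S\|_{X_0}<\infty$, $\inf\rho>0$ and $\inf\theta>0$. It is \emph{global} if this holds for every finite $T$.

The viscous length is
\[
\ell:=\nu/U ,
\]
and we put $|f|_{k,\ell}:=\sum_{j\le k}\ell^j\sup|\nabla^jf|$. The rescaled form of $S$ is
\begin{equation}\label{scale}
\widehat S(t,x):=\Bigl(\rho,\ \frac{u-u_+}{U},\ \frac{\theta}{U^2}\Bigr)\Bigl(\frac{\ell t}{U},\ \ell x\Bigr),\qquad x\in\ell^{-1}\Omega .
\end{equation}
The norms of $\widehat S$ are those of the domain $\ell^{-1}\Omega$.

\subsection{Main results}

Let $K\ge2$. We call a wall $M\in C^2$ \emph{$K$-admissible} if there is a Lipschitz function $M_*$ such that
\begin{equation}\label{adm}
\begin{gathered}
|\nabla M|_{1,\ell}\le K,\qquad |\nabla M_*|\le K,\qquad |M-M_*|\le K\ell,\\
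c_+\sqrt{1+|\nabla M_*|^2}\le(1-K^{-1})U .
\end{gathered}
\end{equation}
Thus the wall lies within a few viscous lengths of a surface which the far-field flow crosses supersonically. For $u_b,\theta_b\in C_b^2$ we define the \emph{boundary strength} by
\[
\delta:=U^{-1}|u_b-u_+|_{2,\ell}+U^{-2}|\theta_b-\theta_+|_{2,\ell}.
\]
Note that the temperature jump is compared with $U^2$ and not with $\theta_+$.

\begin{theorem}\label{th1}
For each $K\ge2$ there are $\delta_0,\beta,C_0>0$, depending only on $K$ and the gas constants, with the following property. If the wall is $K$-admissible and $\delta\le\delta_0$, then \eqref{ns} has a stationary strong solution $S^s$ with boundary values $(u_b,\theta_b)$ such that
\[
[\widehat S^s-\widehat S_+]_\beta\le C_0\delta,\qquad \theta^s\ge\tfrac12\min\{\theta_+,\inf\theta_b\},
\]
and
\begin{equation}\label{decay}
|\rho^s-1|+U^{-1}|u^s-u_+|+U^{-2}|\theta^s-\theta_+|\le C_0\delta\, e^{-\beta z/\ell}.
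\end{equation}
It is the only stationary solution with these boundary values and with $[\widehat S^s-\widehat S_+]_\beta\le C_0\delta_0$.
\end{theorem}

For a given $M\in C^2_b$, the theorem applies in three regimes.
\begin{enumerate}
\item[(a)] Let $U>c_+$ and fix $\nu$. Then \eqref{adm} holds with $M_*=0$ and some $K$. This is the regime of \cite{LSZ}, without decay of $M$.
\item[(b)] Let $\inf u_+\cdot n>c_+$. Then \eqref{adm} holds with $M_*=M$ and with $K$ independent of $\nu$.
\item[(c)] Fix arbitrary $\theta_+$, $\theta_b$ and $u_b-u_+$, and let $U\to\infty$. Then \eqref{adm} holds with $M_*=M$ and with $K$ independent of $U$ and $\nu$. Moreover $\delta=O(1/U)$.
\end{enumerate}

We turn to stability. A \emph{perturbation} is a triple $\Phi_0=(\vp_0,\psi_0,\zeta_0)\in H^3(\Omega)$ with
\begin{equation}\label{pert}
(\psi_0,\zeta_0)|_{\pd\Omega}=0,\qquad \inf(1+\vp_0)>0,\qquad \inf(\theta_++\zeta_0)>0 .
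\end{equation}
The next theorem is the main result. None of its data is assumed to be small.

\begin{theorem}\label{th2}
Let $\theta_+>0$ and $M,b,\theta_b\in C_b^2(\R^2)$ with $\inf\theta_b>0$. Let $\Phi_0$ be any perturbation, and set $u_b=-Ue_1+b$.
\begin{enumerate}
\item[{\rm(i)}] For each $\nu\in(0,1]$ there is $U_0$ such that, for all $U\ge U_0$, Theorem \ref{th1} applies and the problem \eqref{ns}--\eqref{ibc} with $S_0=S^s+\Phi_0$ has a unique global strong solution. Moreover
\[
\|S(t)-S^s\|_{L^\infty}\to0\qquad\text{as }t\to\infty .
\]
\item[{\rm(ii)}] If $e^{ax_1}\Phi_0\in H^3(\Omega)$ for some $a>0$, then $U_0$ can be chosen independently of $\nu\in(0,1]$, and
\[
\|S(t)-S^s\|_{L^\infty}\le CU^2e^{-cUt}\qquad(t\ge0)
\]
with $C,c>0$ independent of $U$ and $\nu$.
\end{enumerate}
\end{theorem}

For small perturbations, every supersonic speed suffices.

\begin{theorem}\label{th3}
Fix $\theta_+,U,a>0$, $M\in C^2_b(\R^2)$ and $K\ge2$. Let $\nu\in(0,1]$ be such that the wall is $K$-admissible, and let $S_0=S^s+\Phi_0$ for a perturbation $\Phi_0$.
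\begin{enumerate}
\item[{\rm(i)}] There is $\ep_1=\ep_1(\nu)>0$ such that, if $\delta+\|\Phi_0\|_{H^3}\le\ep_1$, then \eqref{ns}--\eqref{ibc} has a unique global strong solution and $\|S(t)-S^s\|_{L^\infty}\to0$.
\item[{\rm(ii)}] There are $\ep_1,C,c>0$, independent of $\nu$, such that the same holds if $\delta+\|e^{ax_1}\Phi_0\|_{H^3}\le\ep_1$. In this case $\|S(t)-S^s\|_{L^\infty}\le Ce^{-ct}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Fix $U$ and $\Phi_0$ as in Theorem \ref{th2}{\rm(ii)} or Theorem \ref{th3}{\rm(ii)}. The Euler equations, that is, \eqref{ns} with $\nu=0$, have a global classical solution $S^E$ in $\Omega$ with $S^E(0)=S_++\Phi_0$. There are $C,c,p>0$ such that, for every $\nu$ to which the theorem applies,
\[
\sup_{t\ge0}|S(t,x)-S^E(t,x)|\le C\bigl(\nu^p+e^{-cz(x)/\nu}\bigr)\qquad(x\in\Omega).
\]
\end{corollary}

\begin{remark}
The proof of Theorem \ref{th2} also applies to $S_0=S_++\Phi_0$, provided the first condition in \eqref{pert} is replaced by $(\psi_0,\zeta_0)|_{\pd\Omega}=(b,\theta_b-\theta_+)$. The data then make no reference to $S^s$.

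The speed $U_0$ has to depend on the data, and the weights in $\delta$ have the correct order. Indeed, the outflow condition can fail when $|u_b-u_+|\ge U$. Also, a flat wall with $u_b=u_+$ carries no planar stationary solution when $\theta_b/U^2$ is large; see \cite{WWY} and Appendix \ref{appB}.
\end{remark}

\begin{remark}
Three limitations should be noted. We do not treat layers with $\delta$ of order one. The threshold $U_0$ is not explicit. Our solutions belong to $X_0$, whereas those of \cite{LSZ}, whose data satisfy further compatibility conditions, are controlled in $H^3$.
\end{remark}

We now describe the proof. First we ignore the boundary condition and solve the Cauchy problem in the frame of the gas. Its life span does not depend on $U$. If $U$ is large, the large part of the solution has crossed the wall before this time is over. We then cut that part off, outside $\Omega$, and continue with small data. The result is a global solution in $\Omega$ with wrong boundary values, which we call an outer flow.

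The main work is to correct these boundary values for all time. The correction is a layer of thickness $\ell$ along a wall which is very large on that scale, so we use norms that are uniformly local in space and time. Two difficulties arise. The usual symmetrizer degenerates as the Mach number grows, and Lemma \ref{energy} replaces it by one that does not. In addition, the density gradient must be estimated up to the wall. We use the effective viscous flux outside a thin strip, and inside the strip we gain a small factor because each particle crosses it in a short time. This takes the place of the tangential derivative and Stokes estimates of \cite{LSZ}.

Several ingredients are borrowed. Exponentially weighted energies for supersonic outflow are used in \cite{NNY,KNNZ,SZ,LSZ}. Uniformly local spaces go back to Kato \cite{Kato}. For the effective viscous flux see Hoff \cite{Hoff}. Sweeping data out of a domain by a fast flow is the idea of Coron's return method in control theory \cite{Coron}. A supersonic condition in the normal direction, as in (b), was used for plasma sheaths by Suzuki and Takayama \cite{ST}.

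Section \ref{s2} rescales the problem and states three theorems on the layer. They are proved in Sections \ref{s3} and \ref{s4}. Sections \ref{s5} and \ref{s6} construct the outer flows for weighted and unweighted data, and complete the proofs. Appendix \ref{appA} lists the standard estimates that we use.

\section{Reformulation}\label{s2}

Until the end of Section \ref{s4} we work with \eqref{scale}, drop the hats, and write $S=(\rho,v,\theta)$. The letters $\Omega$, $M$, $M_*$, $z$ and $\theta_b$ denote the rescaled objects. Since $\nu=\ell U$, the equations become
\begin{equation}\label{in}
\begin{gathered}
D\rho+\rho\dv v=0,\qquad \rho Dv+R\nabla(\rho\theta)=Lv,\\
c_v\rho D\theta+R\rho\theta\dv v=\kappa\Delta\theta+Q(\nabla v),
\end{gathered}
\end{equation}
where $D:=\pd_t-\pd_1+v\cdot\nabla$. The far-field state is $S_+=(1,0,\tb)$ with $\tb:=\theta_+/U^2$. The boundary condition is
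\begin{equation}\label{inbc}
(v,\theta)|_{\pd\Omega}=(v_b,\theta_b),\qquad \|v_b\|_{C^2}+\|\theta_b-\tb\|_{C^2}=\delta .
\end{equation}
With $z_*:=x_1-M_*(x')$ and $\bar c:=\sqrt{\gamma R\tb}$, condition \eqref{adm} gives
\begin{equation}\label{geo}
|\nabla M|+|\nabla^2M|\le K,\quad |\nabla M_*|\le K,\quad |z-z_*|\le K,\quad \bar c\,|\nabla z_*|\le1-K^{-1}.
\end{equation}
In Sections \ref{s2}--\ref{s4}, constants depend only on the gas constants, on $K$, and on the numbers $A$ and $\beta$ (or $\sigma$) introduced below. They do not depend on $\tb$. The linear results also allow $\tb=0$.

For a scalar $r$ and a vector field $w$, put $D_w:=\pd_t-\pd_1+w\cdot\nabla$ and
\[
\cL[r,w]\Phi:=
\begin{pmatrix}
D_w\vp+r\dv\psi\\
rD_w\psi-L\psi+R\tb\nabla\vp+Rr\nabla\zeta\\
c_vrD_w\zeta-\kappa\Delta\zeta+R\tb r\dv\psi
\end{pmatrix}.
\]
Let $S'=(\rho',v',\theta')$ solve \eqref{in}, and let $S=S'+\Phi$. By subtraction, $S$ solves \eqref{in} if and only if
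\begin{equation}\label{diff}
\cL[\rho,v]\Phi=(f,\ g+\nabla g_1,\ h),
\end{equation}
where
\begin{align*}
f&:=-\psi\cdot\nabla\rho'-\vp\dv v',\\
g&:=-\vp D_{v'}v'-\rho\psi\cdot\nabla v'-R\zeta\nabla\rho,\qquad g_1:=-R(\theta'-\tb)\vp,\\
h&:=-c_v\vp D_{v'}\theta'-c_v\rho\psi\cdot\nabla\theta'-R\rho(\theta-\tb)\dv\psi\\
&\qquad-R(\theta'\vp+\rho\zeta)\dv v'+Q(\nabla v)-Q(\nabla v').
\end{align*}

An \emph{$(A,\ep)$-outer flow} is a solution $S^o$ of \eqref{in} on $(0,\infty)\times\Omega$, subject to no boundary condition, such that
\begin{equation}\label{outer}
A^{-1}\le\rho^o\le A,\qquad
\sup_{t\ge0}\bigl(\|\nabla\rho^o\|_{1,0}+\|(v^o,\theta^o-\tb)\|_{2,0}+\|\pd_tS^o\|_{0,0}\bigr)\le\ep .
\end{equation}
Its density varies slowly but need not be close to a constant. The number $\beta_0(A,K)$ below is that of Lemma \ref{energy}; we take it nonincreasing in $A$.

\begin{theorem}\label{glob}
Let $A\ge1$ and $0<\beta\le\beta_0(2A,K)$. There are $\ep_0,C>0$ with the following property. Let $S^o$ be an $(A,\ep)$-outer flow with $\delta\le\ep\le\ep_0$. Let $S_0$ satisfy \eqref{inbc}, $\inf\theta_0>0$ and $[S_0-S^o(0)]_\beta\le\ep$. Then \eqref{in}--\eqref{inbc} has a unique global strong solution with $S(0)=S_0$, and
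\[
\|S-S^o\|_{X_\beta}\le C\ep .
\]
\end{theorem}

\begin{theorem}\label{stat}
Let $\beta=\beta_0(2,K)$. If $\delta$ is small, then \eqref{in}--\eqref{inbc} has a stationary solution with $[S^s-S_+]_\beta\le C\delta$ and $\theta^s\ge\frac12\min\{\tb,\inf\theta_b\}$.
\end{theorem}

\begin{theorem}\label{attr}
Let $A\ge1$ and $0<\beta\le\beta_0(2A,K)$. There are $\ep_0,C,c>0$ with the following property. Let $S^o$ be an $(A,\ep)$-outer flow with $\ep\le\ep_0$. Let $S$ be a solution and $S^s$ a stationary solution of \eqref{in}--\eqref{inbc}, with $\|S-S^o\|_{X_\beta}\le\ep$ and $[S^s-S_+]_\beta\le\ep$. Then
\[
\|S(t)-S^s\|_{L^\infty}\le C\bigl(\varpi(t/2)+e^{-ct}\bigr)^{1/8},\qquad
\varpi(t):=\sup_{s\ge t}\|S^o(s)-S_+\|_{L^\infty}.
\]
\end{theorem}

\section{Time-global solvability}\label{s3}

We first study $\cL=\cL[r,w]$. We assume that $w$ and $\nabla w$ are continuous and that, for all $t$,
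\begin{equation}\label{H}
A^{-1}\le r\le A,\qquad |w|+|\nabla w|+|D_wr|+\|\nabla r(t)\|_{0,0}\le\ep .
\end{equation}

\subsection{$L^2$ estimate}

For $\sigma>0$, $y\in\overline\Omega$ and $\Lambda\in[0,\infty]$, define the weight
\begin{equation}\label{W}
W:=e^\omega,\qquad \omega:=\sigma\min\{z_*,\Lambda\}-\frac{\sigma}{4K}\langle x-y\rangle .
\end{equation}

\begin{lemma}\label{energy}
There is $\beta_0=\beta_0(A,K)\in(0,1]$ such that the following holds if $0<\sigma\le\beta_0$ and \eqref{H} holds with $\ep$ small. Let $\Phi\in X_0$, and $\Phi\in X_\sigma$ if $\Lambda=\infty$. Suppose that $\cL\Phi=(f,g+\nabla g_1,h)$ and $(\psi,\zeta)|_{\pd\Omega}=0$. Then there is a function $E(t)$, equivalent to $\|W\Phi(t)\|^2$, such that
\begin{equation}\label{en}
E'+c\bigl(E+\|W\nabla(\psi,\zeta)\|^2\bigr)\le C\|W(f,g,g_1,h)\|^2+C\|W\Phi\|^2_{L^2(\Omega\cap\{z_*>\Lambda\})}.
\end{equation}
The constants are independent of $y$, $\Lambda$ and $T$.
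\end{lemma}

\begin{proof}
Let $\theta_*>0$ be a small number, chosen below. Put $\vartheta:=\max\{\tb,\theta_*\}$ and $q:=\tb/\vartheta\in[0,1]$, and define
\[
\cE:=\frac12\Bigl(\frac{R\vartheta}{r}\vp^2+r|\psi|^2+\frac{c_vr}{\vartheta}\zeta^2\Bigr),\qquad
J:=(w-e_1)\cE+R(\tb\vp+qr\zeta)\psi ,
\]
and $E:=\int_\Omega W^2\cE\,dx$. Multiplying the system by $(R\vartheta\vp/r,\ \psi,\ \zeta/\vartheta)$ gives
\begin{equation}\label{id}
\begin{aligned}
\pd_t\cE+\dv J-\psi\cdot L\psi-\frac\kappa\vartheta\zeta\Delta\zeta
={}&-R(\vartheta-\tb)\vp\dv\psi-R(1-q)r\psi\cdot\nabla\zeta\\
&+Rq\zeta\psi\cdot\nabla r+O(\ep)\cE\\
&+\frac{R\vartheta}{r}\vp f+\psi\cdot(g+\nabla g_1)+\frac{\zeta h}{\vartheta}.
\end{aligned}
\end{equation}
We multiply by $W^2$ and integrate over $\Omega$. In this proof $C_1$ denotes constants which depend on $A$ and $K$ but not on $\sigma$ or $\theta_*$.

On the wall, $J\cdot n=(w-e_1)\cdot n\,\cE\ge0$, because $-n_1\ge(1+K)^{-1}$. By the Schwarz inequality and $1+R/c_v=\gamma$,
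\[
R^2(\tb\vp+qr\zeta)^2\le q\,\bar c^{\,2}\,r\Bigl(\frac{R\vartheta}{r}\vp^2+\frac{c_vr}{\vartheta}\zeta^2\Bigr).
\]
Hence $|R(\tb\vp+qr\zeta)\psi|\le\bar c\,\cE$. Using \eqref{geo} and $\bar c\le1$, we obtain
\[
-J\cdot\nabla\omega\ge\bigl(\pd_1\omega-(\bar c+\ep)|\nabla\omega|\bigr)\cE
\ge\Bigl(\frac{\sigma}{2K}-\frac\sigma K\mathbf 1_{\{z_*>\Lambda\}}-C\ep\Bigr)\cE .
\]

Since $\mu+\lambda>0$ and $|\nabla\omega|\le(K+2)\sigma$, the two diffusion terms contribute at least
\[
\int_\Omega W^2\Bigl(\frac{3\mu}{4}|\nabla\psi|^2+\frac{3\kappa}{4\vartheta}|\nabla\zeta|^2-C_1\sigma^2\cE\Bigr)dx .
\]
The first two terms on the right of \eqref{id} vanish unless $\vartheta=\theta_*$. In that case they are bounded by
\[
\frac\mu4|\nabla\psi|^2+\frac{\kappa}{4\vartheta}|\nabla\zeta|^2+C_1(\theta_*^2\vp^2+\theta_*|\psi|^2)
\le\frac\mu4|\nabla\psi|^2+\frac{\kappa}{4\vartheta}|\nabla\zeta|^2+C_1\theta_*\cE .
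\]
The term containing $\nabla r$ is estimated by \eqref{mult}. We integrate $W^2\psi\cdot\nabla g_1$ by parts. Altogether,
\begin{align*}
E'&+\Bigl(\frac\sigma K-C_1\sigma^2-C_1\theta_*\Bigr)E+\frac\mu2\|W\nabla\psi\|^2+\frac{\kappa}{2\vartheta}\|W\nabla\zeta\|^2\\
&\le C\ep\bigl(E+\|W\nabla\zeta\|^2\bigr)+C\|W(f,g,g_1,h)\|\bigl(E^{1/2}+\|W\nabla\psi\|\bigr)
+\frac{2\sigma}{K}\int_{z_*>\Lambda}W^2\cE\,dx .
\end{align*}
Choose $\beta_0\le1/(4KC_1)$ and $\theta_*=\sigma/(4KC_1)$, and then take $\ep$ small. Since $\theta_*\le\vartheta\le C$, the energy $E$ is equivalent to $\|W\Phi\|^2$, and \eqref{en} follows.
\end{proof}

\subsection{Transport estimate}

Let $\Xi(s)=\Xi(s;t,x)$ solve $\dot\Xi=-e_1+w(s,\Xi)$ with $\Xi(t)=x$. For small $\ep$ we have $\frac{d}{ds}z(\Xi)\le-\frac12$. Thus the backward characteristics stay in $\Omega$, and for $0\le s\le t$,
\begin{equation}\label{char}
z(\Xi(s))\ge z(x)+\frac{t-s}{2},\qquad |\nabla_x\Xi|\le e^{\ep(t-s)},\qquad \det\nabla_x\Xi\ge e^{-3\ep(t-s)} .
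\end{equation}
The map $x\mapsto\Xi(s;t,x)$ is injective. Put
\[
\cT H(t,x):=\int_0^t|H(s,\Xi(s;t,x))|\,ds .
\]

\begin{lemma}\label{transp}
Let $0<\beta\le1$ and let $\ep\le\beta/4$ be small. Then, for all $t$,
\[
\|H_0(\Xi(0;t,\cdot))\|_{0,\beta}\le C\|H_0\|_{0,\beta},\qquad \|\cT H(t)\|_{0,\beta}\le C\|H\|_{Y_\beta}.
\]
If $H$ vanishes for $z>\eta$, where $0<\eta\le\frac12$, then $\|\cT H(t)\|_{0,\beta}\le C\eta^{5/6}\|H\|_{Y_\beta}$.
\end{lemma}

\begin{proof}
Fix $y$ and an integer $k\ge0$. By \eqref{char}, the union of the sets $\Xi(s;t,B(y))$ over $k\le t-s\le k+1$ has diameter at most $Ce^{\ep k}$. It is therefore covered by $Ce^{3\ep k}$ cells, on which $z\ge z(y)+k/2-C$. We apply Minkowski's inequality, change variables, and use H\"older's inequality in $s$. The part of $\cT H(t)$ coming from these times then has $L^6(B(y))$ norm at most
\[
Ce^{\ep k/2}\,(e^{3\ep k})^{1/6}\,e^{-\beta z(y)-\beta k/2}\|H\|_{Y_\beta}.
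\]
Summation over $k$ gives the second estimate. The first follows in the same way, with $k$ the integer part of $t$. If $H$ vanishes for $z>\eta$, then by \eqref{char} only the times $s\ge t-2\eta$ contribute. H\"older's inequality on this interval gives the factor $(2\eta)^{5/6}$.
\end{proof}

\subsection{Derivative estimates and the linear problem}

\begin{proposition}\label{lin}
Let $0<\beta\le\beta_0(A,K)$. Assume \eqref{H} and $|\nabla r|\le\ep$, with $\ep$ small. Suppose that $(\psi_0,\zeta_0)|_{\pd\Omega}=0$ and
\[
d:=\|(f,\nabla f,g,h)\|_{Y_\beta}+[\Phi_0]_\beta<\infty .
\]
Then the problem
\begin{equation}\label{lp}
\cL\Phi=(f,g,h),\qquad (\psi,\zeta)|_{\pd\Omega}=0,\qquad \Phi(0)=\Phi_0
\end{equation}
has a unique solution in $X_\beta$, and $\|\Phi\|_{X_\beta}\le Cd$.

If $r,w,f,g,h$ are independent of $t$, then the boundary value problem in \eqref{lp} has a unique stationary solution in $X_\beta$, and $[\Phi]_\beta\le C\|(f,\nabla f,g,h)\|_{0,\beta}$.
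\end{proposition}

\begin{proof}
Note that $r$ is Lipschitz in $(t,x)$. In Steps 1--4 we prove the estimate for a solution in $X_\beta$ on $(0,T)$, uniformly in $T$. Put
\[
N:=\|\Phi\|_{X_\beta},\qquad N_0:=\|(\Phi,\nabla\psi,\nabla\zeta)\|_{Y_\beta}.
\]

\emph{Step 1: parabolic estimate.} Given a set $I\times B(y)$, take a cut-off function $\chi$ which equals $1$ on it and is supported in a neighbourhood of fixed size. Apply Lemma \ref{para}(a) to $\chi(\psi,\zeta)$ on a time interval of length at most $2$. This interval starts either at $t=0$ or at a time where $\chi$ vanishes. The commutators are controlled by $N_0$. We multiply by $e^{\beta z(y)}$ and take the supremum. Estimating $\pd_t\vp$ from the first equation, we get
\begin{equation}\label{st1}
N\le C\Bigl(d+N_0+\sup_t\|\vp(t)\|_{1,\beta}\Bigr).
\end{equation}

\emph{Step 2: the effective viscous flux.} Let $F:=\mu_1\dv\psi-R\tb\vp$ and $D_0:=\pd_t-\pd_1$. Then $L\psi-R\tb\nabla\vp=\nabla F-\mu\curl\curl\psi$. Divide the second equation by $r$ and take the divergence. In the sense of distributions,
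\begin{align*}
D_0F-\mu_1\dv(r^{-1}\nabla F)={}&\mu_1\dv\bigl(r^{-1}g-R\nabla\zeta-w\cdot\nabla\psi\bigr)-\mu\mu_1\nabla r^{-1}\cdot\curl\curl\psi\\
&-R\tb\,(f-r\dv\psi-w\cdot\nabla\vp).
\end{align*}
The right-hand side has the form $\dv G_1+G_0$ with
\[
\|(G_0,G_1)\|_{Y_\beta}\le C(d+N_0+\ep N).
\]
Also $\|F\|_{Y_\beta}\le CN_0$ and $\|F(0)\|_{1,\beta}\le Cd$.

Fix $\eta\in(0,\frac12]$. Apply Lemma \ref{para}(b) to $\chi F$, where $\chi$ is now also cut off for $z<\eta/2$. The term $\pd_1F$ and the commutators can be written in divergence form without derivatives of $F$; for instance,
\[
r^{-1}\nabla\chi\cdot\nabla F=\dv(Fr^{-1}\nabla\chi)-F\dv(r^{-1}\nabla\chi).
\]
Therefore
\begin{equation}\label{st2}
\|\mathbf 1_{\{z>\eta\}}\nabla F\|_{Y_\beta}\le C(\eta)(d+N_0+\ep N).
\end{equation}

\emph{Step 3: the density.} The first equation of \eqref{lp} reads
\[
D_w\vp+k\vp=G,\qquad k:=\frac{R\tb r}{\mu_1}\ge0,\qquad G:=f-\frac{rF}{\mu_1}.
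\]
Along the characteristics, $\nabla\vp$ satisfies the same equation with right-hand side $\nabla G-\vp\nabla k-(\nabla w)^{tr}\nabla\vp$. Since $k\ge0$,
\[
|(\vp,\nabla\vp)|\le C|(\vp_0,\nabla\vp_0)|(\Xi(0))+C\,\cT\bigl(|(f,\nabla f,F)|+\ep|(\vp,\nabla\vp)|+|\nabla F|\bigr).
\]
Split $\nabla F$ into its parts on $\{z>\eta\}$ and $\{z\le\eta\}$, and note that $\|\nabla F\|_{Y_\beta}\le CN$. Lemma \ref{transp} and \eqref{st2} give
\[
\sup_t\|\vp(t)\|_{1,\beta}\le C\eta^{5/6}N+C(\eta)(d+N_0+\ep N).
\]
We insert this in \eqref{st1}. Choosing first $\eta$ and then $\ep$ small, we obtain $N\le C(d+N_0)$.

\emph{Step 4: the lower-order terms.} Use Lemma \ref{energy} with $\sigma=\beta$ and $\Lambda=\infty$. Summation over cells gives $E(0)\le Cd^2$ and $\int_I\|W(f,g,h)\|^2dt\le Cd^2$ for $|I|\le1$. Hence $E(t)\le Cd^2$ for all $t$. Since $W\ge ce^{\beta z(y)}$ on $B(y)$,
\[
\sup_{t,y}e^{\beta z(y)}\|\Phi(t)\|_{L^2(B(y))}\le Cd .
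\]
By \eqref{ehr}, $N_0\le\eta'N+C(\eta')d$ for every $\eta'>0$. Thus $N\le Cd$. This also proves uniqueness.

\emph{Step 5: existence.} Suppose first that $T<\infty$ and that the data have bounded support. Put $\vp^0=0$. Given $\vp^j$, solve the last two equations for $(\psi^j,\zeta^j)$ by applying Lemma \ref{para}(a) to $e^{\beta z}(\psi^j,\zeta^j)$. Then solve the first equation for $\vp^{j+1}$ along the characteristics. By Lemma \ref{para}(a) and \eqref{char}, the quantities
\[
m_j(t):=\|e^{\beta z}(\vp^{j+1}-\vp^j)(t)\|^6_{W^{1,6}(\Omega)}
\]
satisfy $m_j(t)\le C(T)\int_0^tm_{j-1}\,ds$. Hence the iteration converges to a solution in $X_\beta$ on $(0,T)$. For general data, multiply the data by cut-off functions $\chi(x/j)$ and take $T=j$. The estimate of Steps 1--4 allows us to pass to a weak limit.

In the stationary case, solve \eqref{lp} with $\Phi_0=0$. The averages $j^{-1}\int_0^j\Phi\,dt$ are bounded in $[\,\cdot\,]_\beta$, and $\Phi(j)/j\to0$. So any local weak limit of the averages is a stationary solution with the stated bound. Uniqueness follows from \eqref{en} with $E'=0$.
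\end{proof}

\subsection{Proof of Theorem \ref{glob}}\label{ss-fix}

\emph{Existence.} Take $S'=S^o$ in \eqref{diff}. Then $S=S^o+\Phi$ solves \eqref{in} if and only if
\[
\cL[\rho^o,v^o+\psi]\Phi=\mathcal N(\Phi),
\]
where
\[
\mathcal N(\Phi):=(f,\ g+\nabla g_1,\ h)-\vp\,\bigl(\dv\psi,\ D_v\psi+R\nabla\zeta,\ c_vD_v\zeta+R\tb\dv\psi\bigr).
\]
Consider a term of $\mathcal N$, or of the gradient of its first component $\mathcal N_1$. It is a product in which one factor is a component of $\Phi$ or a derivative of one. A second factor is either of the same kind or one of the small quantities in \eqref{outer}. All factors except at most one are bounded pointwise by \eqref{emb}. Consequently
\begin{equation}\label{nl}
\|(\mathcal N,\nabla\mathcal N_1)(\Phi)\|_{Y_\beta}\le C(\ep+\|\Phi\|_{X_\beta})\|\Phi\|_{X_\beta}\qquad\text{if }\|\Phi\|_{X_\beta}\le1 .
\end{equation}

For $\widetilde\Phi$ small in $X_\beta$, let $\Phi=\mathcal M(\widetilde\Phi)$ solve
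\begin{gather*}
\cL[\rho^o,v^o+\widetilde\psi]\Phi=\mathcal N(\widetilde\Phi),\\
(\psi,\zeta)|_{\pd\Omega}=(v_b-v^o,\theta_b-\theta^o),\qquad\Phi(0)=S_0-S^o(0).
\end{gather*}
The continuity equation for $\rho^o$ and \eqref{outer} show that the coefficients satisfy the hypotheses of Proposition \ref{lin}. To remove the boundary values, subtract $\chi(z)(0,v_b-v^o,\theta_b-\theta^o)$, where $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. This function is $O(\ep)$ in $X_\beta$, and in $[\,\cdot\,]_\beta$ at $t=0$. Proposition \ref{lin} and \eqref{nl} give
\[
\|\mathcal M(\widetilde\Phi)\|_{X_\beta}\le C_2\ep+C(\ep+\|\widetilde\Phi\|_{X_\beta})\|\widetilde\Phi\|_{X_\beta}.
\]
For small $\ep$, the map $\mathcal M$ therefore preserves the ball $\mathcal K:=\{\|\Phi\|_{X_\beta}\le2C_2\ep\}$.

Give $\mathcal K$ the topology of locally uniform convergence of $(\Phi,\nabla\psi,\nabla\zeta)$ on $[0,\infty)\times\overline\Omega$. It is convex. It is compact by Lemma \ref{basic} and the weak lower semicontinuity of the norms.

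To see that $\mathcal M$ is continuous, let $\widetilde\Phi_j\to\widetilde\Phi$ in $\mathcal K$. The remaining derivatives converge weakly in $L^6_{\rm loc}$, and each term of the equation contains at most one of them. Thus every limit point of $\mathcal M(\widetilde\Phi_j)$ solves the linear problem which defines $\mathcal M(\widetilde\Phi)$. By uniqueness it equals $\mathcal M(\widetilde\Phi)$.

The Schauder--Tychonoff theorem gives a fixed point, and hence a solution $S$ with $\|S-S^o\|_{X_\beta}\le2C_2\ep$.

\emph{Positivity.} We have $(2A)^{-1}\le\rho\le2A$ for small $\ep$. Let $m:=\inf\theta_0$ and $k:=Rc_v^{-1}\sup|\dv v|$. Since $Q\ge0$, the function $p:=me^{-kt}-\theta$ satisfies
\[
c_v\rho Dp+R\rho(\dv v)p-\kappa\Delta p\le0 .
\]
It is nonpositive at $t=0$ and on the wall. Multiplying by $e^{-2\langle x\rangle}p_+$ and using Gronwall's inequality, we get $p_+=0$. Thus $\theta\ge me^{-kt}$.

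\emph{Uniqueness.} Let $S$ and $S'$ be strong solutions with the same data, and let $\Phi=S-S'$. With $W_y:=e^{-\langle x-y\rangle}$ and $\tau\le1$, define the finite quantity
\[
\mathcal H:=\sup_y\Bigl(\sup_{t\le\tau}\|W_y\Phi\|^2+\int_0^\tau\|W_y\nabla(\psi,\zeta)\|^2dt\Bigr).
\]
Multiply \eqref{diff} by $W_y^2\Phi$, and integrate by parts in all terms containing $\nabla\vp$. The boundary term has the good sign because $(v_b-e_1)\cdot n>0$. We obtain
\[
\mathcal H\le C\sup_y\int_0^\tau\!\!\int_\Omega W_y^2|\Phi|\bigl(|\Phi|+|\nabla(\psi,\zeta)|+k_1|(\psi,\zeta)|\bigr)\,dx\,dt ,
\]
where $k_1:=|\nabla\rho|+|\nabla\rho'|+|\pd_t(v',\theta')|\in Y_0$. The first two terms are at most $C\tau^{1/2}\mathcal H$. On each cell, the unweighted integral of the last term is at most
\[
\|\Phi\|_{L^\infty L^2}\|k_1\|_{L^2L^3}\|(\psi,\zeta)\|_{L^2L^6}\le C\tau^{1/3}\mathcal H .
\]
Summing over the cells with the weight $W_y^2$ gives $\mathcal H\le C\tau^{1/3}\mathcal H$. So $\Phi=0$ for a short time. The constant is uniform on bounded time intervals, and the argument can be repeated. \qed

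\section{Construction of stationary solutions}\label{s4}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{stat}]
Take $S^o=S_+$, $A=1$ and $\ep=\delta$. Repeat the existence proof of Subsection \ref{ss-fix} for functions independent of $t$, using the stationary part of Proposition \ref{lin}. This gives $S^s$ with $[S^s-S_+]_\beta\le C\delta$.

The temperature needs a separate argument, because $\tb$ may be much smaller than $\delta$. Let
\[
\mathcal P:=c_v\rho^s(-\pd_1+v^s\cdot\nabla)+R\rho^s\dv v^s-\kappa\Delta,\qquad \mathcal P_0:=-c_v\pd_1-\kappa\Delta .
\]
Then $\mathcal P\theta^s=Q(\nabla v^s)\ge0$.

Apply Proposition \ref{lin} with $\tb=0$, $r=1$ and $w=0$. The third equation then decouples. Hence $\mathcal P_0$, with the Dirichlet condition, has a bounded inverse from the norm $\|\cdot\|_{0,\beta}$ to the norm $\|\cdot\|_{2,\beta}$. The operator $\mathcal P-\mathcal P_0$ has norm $O(\delta)$ in the opposite direction, and $\|\mathcal P1\|_{0,\beta}\le C\delta$. A Neumann series yields a function $k$ with
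\[
\mathcal P(1+k)=0,\qquad k|_{\pd\Omega}=0,\qquad\|k\|_{2,\beta}\le C\delta .
\]

Put $m:=\min\{\tb,\inf\theta_b\}$ and $p:=m(1+k)-\theta^s$. Then $\mathcal Pp\le0$ in $\Omega$ and $p\le0$ on the wall. Also $p_+\le Ce^{-\beta z}$, because $m\le\tb$. Let $W$ be the weight \eqref{W} with $\sigma=\beta$ and $\Lambda=\infty$. The computation made for the third equation in Lemma \ref{energy} gives
\[
0\ge\int_\Omega W^2p_+\,\mathcal Pp\,dx\ge(c-C\delta)\bigl(\|Wp_+\|^2+\|W\nabla p_+\|^2\bigr).
\]
Hence $p_+=0$, and $\theta^s\ge m(1-C\delta)\ge m/2$.
\end{proof}

\subsection{Attraction and uniqueness}

The difference $S-S^s$ need not decay in $z$. This is the reason for the cap $\Lambda$ in \eqref{W}.

\begin{proof}[Proof of Theorem \ref{attr}]
Let $\Phi:=S-S^s$, which solves \eqref{diff} with $S'=S^s$. Since $D\rho=-\rho\dv v$, the pair $(r,w)=(\rho,v)$ satisfies \eqref{H} with $2A$ and $C\ep$ in place of $A$ and $\ep$.

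Take $\sigma=\beta/2$ and $0\le\Lambda<\infty$ in \eqref{W}. The formulas following \eqref{diff}, together with \eqref{emb} and \eqref{mult}, give
\[
\|W(f,g,g_1,h)\|\le C\ep\bigl(\|W\Phi\|+\|W\nabla(\psi,\zeta)\|\bigr).
\]
This term is absorbed in \eqref{en}.

Fix $t>0$. For times $s\ge t/2$ and points with $z_*>\Lambda$, we have $|\Phi|\le\varpi(t/2)+Ce^{-\beta\Lambda}$. Moreover $\|W\|^2\le Ce^{\beta\Lambda}$, and $\Phi$ is bounded. Integrating \eqref{en} from $t/2$ to $t$, we find, for some $c>0$,
\[
E(t)\le Ce^{\beta\Lambda}\bigl(m^2+e^{-2\beta\Lambda}\bigr),\qquad m:=\varpi(t/2)+e^{-ct}.
\]
If $m\ge1$, the assertion is trivial. Otherwise choose $\Lambda$ with $e^{-\beta\Lambda}=m$, so that $E(t)\le Cm$. Since $W\ge c$ on $B(y)$, we get $\|\Phi(t)\|_{L^2(B(y))}\le Cm^{1/2}$ for all $y$. Finally, $\|\Phi(t)\|_{1,0}\le C$, and \eqref{gn} gives $\|\Phi(t)\|_{L^\infty}\le Cm^{1/8}$.
\end{proof}

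\begin{proof}[Proof of Theorem \ref{th1}]
Existence is Theorem \ref{stat}, and \eqref{decay} follows from \eqref{emb}. If $S$ is another stationary solution in the stated class, apply Theorem \ref{attr} with $S^o=S_+$, so that $\varpi=0$. Letting $t\to\infty$ gives $S=S^s$.
\end{proof}

\section{Stability with exponential weight functions}\label{s5}

We return to the original variables. Constants may now depend on $\theta_+$, $M$ and the other fixed data. In this section they never depend on $\nu$.

\subsection{Estimates in the whole space}

Consider \eqref{ns} in $\R^3$, with $0\le\nu\le1$, for $Z:=(\rho-1,u,\theta-\theta_+)$. Let $Z_0\in H^3$ with $\inf\rho_0>0$ and $\inf\theta_0>0$. There is a local solution with $Z\in C([0,T];H^3)$ and $\nu\nabla(u,\theta)\in L^2(0,T;H^3)$. The time $T$ depends only on $\nu$, $\|Z_0\|_{H^3}$ and the two lower bounds; see \cite{Kaw} for $\nu>0$ and \cite{Kato} for $\nu=0$. Write
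\[
|Z|_\alpha:=\|e^{\alpha x_1}Z\|_{H^3(\R^3)},\qquad 0\le\alpha\le1 .
\]

\begin{lemma}\label{whole}
The following statements hold uniformly for $\nu,\alpha\in[0,1]$.
\begin{enumerate}
\item[{\rm(a)}] For each $A\ge1$ there are $T_0,C_*>0$ with this property. If $|Z_0|_0\le A$ and $\rho_0,\theta_0\ge1/A$, then the solution exists on $[0,T_0]$, satisfies $\rho,\theta\ge1/(2A)$, and
\[
|Z(t)|_\alpha\le C_*|Z_0|_\alpha .
\]
\item[{\rm(b)}] There is $C_*>0$ such that for every $T_0>0$ there is $N_*>0$ with this property. If $|Z_0|_0\le N_*$, then the solution exists on $[0,T_0]$, satisfies $\rho\ge\frac12$ and $\theta\ge\frac12\theta_+$, and
\[
|Z(t)|_\alpha\le C_*e^{(\alpha c_++C_*\alpha^2)t}|Z_0|_\alpha .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write the system as
\[
\pd_tZ+\sum_jA_j\pd_jZ=\nu\Bigl(0,\ \frac{Lu}{\rho},\ \frac{\kappa\Delta\theta+Q}{c_v\rho}\Bigr).
\]
The matrix $A_0:={\rm diag}(R\theta/\rho,\rho,\rho,\rho,c_v\rho/\theta)$ makes each $A_0A_j$ symmetric. The spectral radius of $A_1$ is $|u_1|+\sqrt{\gamma R\theta}$. Define
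\[
E_\alpha:=\sum_{|\mathbf m|\le3}\int e^{2\alpha x_1}A_0\pd^{\mathbf m}Z\cdot\pd^{\mathbf m}Z\,dx,\qquad
\cD_\alpha:=\sum_{|\mathbf m|\le3}\|e^{\alpha x_1}\nabla\pd^{\mathbf m}(u,\theta)\|^2 .
\]
We claim that, while $N:=|Z|_0$ is bounded and $\rho,\theta$ stay in a compact subset of $(0,\infty)$,
\begin{equation}\label{ws}
E_\alpha'+c\nu\cD_\alpha\le\bigl(2\alpha c_++C\alpha^2+CN+C\nu\cD_0^{1/2}\bigr)E_\alpha .
\end{equation}

To prove this, apply $\pd^{\mathbf m}$ and multiply by $2e^{2\alpha x_1}A_0\pd^{\mathbf m}Z$. The terms are estimated as follows.
\begin{itemize}
\item In the first-order part, differentiating the weight gives at most $2\alpha(c_++CN)E_\alpha$.
\item Differentiating the coefficients gives at most $C(N+\nu\cD_0^{1/2})E_\alpha$, because
\begin{equation}\label{dt}
\|\pd_t(\rho,\theta)\|_{L^\infty}\le C(N+\nu\cD_0^{1/2}).
\end{equation}
\item In each commutator, one, two or three derivatives fall on the coefficient. We put the weight on the other factor and use the pairs $(L^\infty,L^2)$, $(L^6,L^3)$ and $(L^2,L^\infty)$, respectively. The first-order commutators then contribute $CNE_\alpha$. The viscous commutators and $Q$ contribute $C\nu N\cD_\alpha^{1/2}E_\alpha^{1/2}$.
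\item The principal viscous terms give $-c\nu\cD_\alpha+C\nu(\alpha+N)\cD_\alpha^{1/2}E_\alpha^{1/2}$.
\end{itemize}
Young's inequality proves \eqref{ws}. The computation is justified by mollification and by first using the bounded weights $e^{\alpha x_1}/(1+j^{-1}e^{\alpha x_1})$.

For $\alpha=0$, \eqref{ws} implies $E_0'+\frac c2\nu\cD_0\le CNE_0$. In case (a), this inequality and \eqref{dt} give a time $T_0(A)$ during which $E_0\le E_0(0)+1$, $\nu\int\cD_0\,dt\le C$, and $\rho,\theta$ change by less than $1/(2A)$. The solution continues to $T_0$, and Gronwall's inequality in \eqref{ws} gives the bound.

In case (b), for $N_*$ small in terms of $T_0$, the same inequality gives $E_0\le2E_0(0)$ on $[0,T_0]$ and $\int_0^{T_0}(N+\nu\cD_0^{1/2})\,dt\le1$. Gronwall's inequality again gives the bound.
\end{proof}

\subsection{Construction of the outer flow}\label{ss-out}

Assume the hypotheses of Theorem \ref{th2}(ii), called the \emph{large case}, or of Theorem \ref{th3}(ii), called the \emph{small case}. Since $x_1$ is bounded below on $\Omega$, we may decrease $a$. We take $a\le1$.

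Fix a smooth function $\chi_0(x_1)$ with values in $[0,1]$, equal to $1$ for $x_1\ge\inf M$ and to $0$ for $x_1\le\inf M-1$. Then
\begin{equation}\label{cut}
\max\{|\chi_0Z|_0,\ |\chi_0Z|_a\}\le C_3|Z|_a .
\end{equation}

We first extend $\Phi_0$ to $\R^3$. Apply Stein's extension operator \cite{Stein} to
\[
e^{ax_1}\bigl(\log(1+\vp_0),\ \psi_0,\ \log(1+\zeta_0/\theta_+)\bigr),
\]
multiply by $\chi_0e^{-ax_1}$, and invert the logarithms. This gives an extension $Z_0$ whose density and temperature have positive lower bounds, and
\[
N_0:=\max\{|Z_0|_0,|Z_0|_a\}\le C\|e^{ax_1}\Phi_0\|_{H^3(\Omega)} .
\]
In the large case this constant depends on bounds for $\Phi_0$.

If $Z$ is a solution in the whole space, then by Galilean invariance $S_++Z(t,x+Ute_1)$ solves \eqref{ns}. The shift multiplies $|Z|_a$ by $e^{-aUt}$. We now choose $T_0$ and $\varrho>0$ so that
\begin{equation}\label{step}
|Z(t,\cdot+Ute_1)|_a\le C_*e^{-2\varrho t}|Z(0)|_a\quad(0\le t\le T_0),\qquad C_3C_*\le e^{\varrho T_0}.
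\end{equation}

In the large case, use Lemma \ref{whole}(a). Take $A$ so large that the lemma applies to $Z_0$ and to all data in a small ball of $H^3$. Put $\varrho:=aU/2$ and take $U$ large.

In the small case $U>c_+$. Use Lemma \ref{whole}(b), and decrease $a$ until $C_*a\le(U-c_+)/2$. Put $\varrho:=a(U-c_+)/4$ and take $T_0$ large. Then require $N_0\le N_*$.

Let $Z^{(k)}$ be the solution on $[0,T_0]$ with initial value $Z_k$, and define inductively
\[
Z_{k+1}:=\chi_0\,Z^{(k)}(T_0,\cdot+UT_0e_1).
\]
By \eqref{cut} and \eqref{step},
\[
\max\{|Z_k|_0,|Z_k|_a\}\le e^{-k\varrho T_0}N_0 .
\]
Hence Lemma \ref{whole} applies at every step; in the large case we increase $U$ once more so that $e^{-\varrho T_0}N_0$ is small. For $x\in\Omega$ and $0\le s\le T_0$, set
\[
S^o(kT_0+s,x):=S_++Z^{(k)}(s,x+Use_1).
\]
Since $\chi_0=1$ on $\Omega$, the pieces fit together continuously in $H^3(\Omega)$. Thus $S^o$ solves \eqref{ns} in $(0,\infty)\times\Omega$, with $S^o(0)=S_++\Phi_0$. Its density and temperature have fixed positive lower bounds, and
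\begin{equation}\label{outdec}
\|S^o(t)-S_+\|_{H^3(\Omega)}\le CN_0e^{-\varrho t}.
\end{equation}
This construction is uniform in $\nu\in[0,1]$. In the large case the constants are also independent of $U$.

\subsection{Proofs of Theorems \ref{th2}(ii) and \ref{th3}(ii)}\label{ss-end}

Let $N:=\sup_t\|S^o(t)-S_+\|_{H^3(\Omega)}$. We use $H^3\subset W^{1,\infty}\cap W^{2,6}$. By the equations, $\pd_tS^o=U\pd_1S^o+G$ with $\|G\|_{L^6}\le CN$. Consider a component $f$ of $S^o$ after the change of independent variables in \eqref{scale}. On a cell,
\[
\|\nabla f\|_{L^\infty}\le C\ell N,\qquad
\|\nabla^2f\|_{L^6}\le C\ell^{3/2}N,\qquad
\|\pd_tf\|_{L^6}\le C(\ell+\ell^{1/2}U^{-1})N .
\]
The velocity and the temperature are further divided by $U$ and $U^2$, and $\ell\le1/U$. Therefore $\widehat S^o$ is an $(A,\ep)$-outer flow, with $A$ fixed and
\[
\ep\le CN/U\quad\text{in the large case},\qquad \ep\le C(U)N\quad\text{in the small case}.
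\]

In the large case take $M_*=M$ and $K=2+\|\nabla M\|_{C^1}$. The wall is $K$-admissible for large $U$, and $\delta\le C/U$. In both cases, then, $\delta$ and $\ep$ can be made as small as we wish, with $A$ and $K$ fixed. Theorem \ref{th1} provides $S^s$. With $\beta=\beta_0(2A,K)$, which does not exceed the exponent in that theorem,
\[
[\widehat S_0-\widehat S^o(0)]_\beta=[\widehat S^s-\widehat S_+]_\beta\le C_0\delta .
\]
The boundary condition holds for $S_0$ by \eqref{pert}.

Next we check that $\theta_0=\theta^s+\zeta_0$ has a positive lower bound. In the small case this follows from the smallness of $\delta$ and $\zeta_0$. In the large case, let $m:=\min\{\theta_+,\inf\theta_b\}$ and note that $|\zeta_0|\le Cz$. For $z\le U^{-1/2}$ we have $\theta_0\ge m/2-CU^{-1/2}$. For $z\ge U^{-1/2}$, \eqref{decay} gives
\[
\theta_0\ge\inf(\theta_++\zeta_0)-CUe^{-\beta\sqrt U}.
\]
Both bounds are positive for large $U$.

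Theorem \ref{glob} now gives the unique global strong solution, and
\begin{equation}\label{layer}
|\widehat S-\widehat S^o|(t,x/\ell)\le Ce^{-\beta z(x)/\ell}.
\end{equation}
We apply Theorem \ref{attr} and return to the original time. By \eqref{outdec},
\[
\|S(t)-S^s\|_{L^\infty}\le C(1+U^2)\bigl(e^{-\varrho t/2}+e^{-cU^2t/\nu}\bigr)^{1/8}.
\]
Since $\nu\le1$, and $\varrho=aU/2$ in the large case, both theorems follow. \qed

\subsection{The inviscid limit}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $S^E$ be the flow of Subsection \ref{ss-out} for $\nu=0$, constructed with the same $Z_0$, $T_0$ and $\chi_0$. On each step, the difference of the viscous and inviscid solutions satisfies a symmetrizable hyperbolic system. Its coefficients are Lipschitz, its zero-order terms are bounded, and its source is $O(\nu)$ in $L^2$. So one step increases the $L^2$ norm $d$ of the difference to at most $C(d+\nu)$. The cut-off does not increase this norm. Together with \eqref{outdec}, this gives
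\[
\|S^o(t)-S^E(t)\|_{L^2(\Omega)}\le C\min\{\nu e^{Ct},\,e^{-\varrho t}\}\le C\nu^{2p}
\]
for some $p>0$. Interpolation with the bound in $H^3$ gives $\|S^o(t)-S^E(t)\|_{L^\infty}\le C\nu^p$. We conclude by \eqref{layer}.
\end{proof}

\section{Stability with no weight function}\label{s6}

Here $\nu>0$ is fixed. We use the following theorem of Matsumura and Nishida \cite{MN}. If $\|Z_0\|_{H^3(\R^3)}$ is sufficiently small, then the solution in the whole space is global, $Z\in C([0,\infty);H^3)$, and
\[
\sup_t\|Z(t)\|_{H^3}\le C\|Z_0\|_{H^3},\qquad \lim_{t\to\infty}\|Z(t)\|_{L^\infty}=0 .
\]

\begin{proof}[Proofs of Theorems \ref{th2}{\rm(i)} and \ref{th3}{\rm(i)}]
Extend $\Phi_0$ to $Z_0$ as in Subsection \ref{ss-out}, with $a=0$.

For Theorem \ref{th3}(i), let $Z$ be the global solution just quoted, and put $S^o(t,x):=S_++Z(t,x+Ute_1)$.

For Theorem \ref{th2}(i), let $Z^{(0)}$ be the solution on $[0,T_0]$ given by Lemma \ref{whole}(a). It does not depend on $U$. Since $Z^{(0)}(T_0)\in H^3(\R^3)$, the function
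\[
Z_1:=\chi_0\,Z^{(0)}(T_0,\cdot+UT_0e_1)
\]
tends to $0$ in $H^3$ as $U\to\infty$. For large $U$ it therefore generates a small global solution $Z^{(1)}$. Define $S^o$ from $Z^{(0)}$ for $t\le T_0$ and from $Z^{(1)}$ for $t\ge T_0$, as before.

In both cases $S^o$ solves \eqref{ns} in $\Omega$ with $S^o(0)=S_++\Phi_0$, and $\|S^o(t)-S_+\|_{L^\infty}\to0$. Its density and temperature have fixed positive lower bounds. The quantity $\sup_t\|S^o-S_+\|_{H^3}$ is small in the first case, and bounded independently of $U$ in the second. Subsection \ref{ss-end} used only these bounds to apply Theorems \ref{glob} and \ref{attr}. Hence the solution is global and unique. Since $\varpi(t)\to0$, it converges uniformly to $S^s$.
\end{proof}

\appendix

\section{Basic inequalities and estimates}\label{appA}

Here the wall satisfies $|\nabla M|+|\nabla^2M|\le K$. The map $x\mapsto(z(x),x')$ takes $\Omega$ to a half-space and each cell to a box with sides between $1$ and $2$. The constants below are therefore uniform over all cells $B$.

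\begin{lemma}\label{basic}
Let $0\le\beta\le1$ and $T\ge1$. If $\Phi\in X_\beta$, then
\begin{equation}\label{emb}
|\Phi|+|\nabla(\psi,\zeta)|\le Ce^{-\beta z}\|\Phi\|_{X_\beta},
\end{equation}
and the functions $\Phi,\nabla\psi,\nabla\zeta$ have uniformly bounded local H\"older norms in $(t,x)$. For $k=1,2$ and $\eta>0$,
\begin{gather}
\|f\|_{W^{k-1,6}(B)}\le\eta\|f\|_{W^{k,6}(B)}+C(\eta)\|f\|_{L^2(B)},\label{ehr}\\
\|f\|_{L^\infty(B)}\le C\|f\|_{L^2(B)}^{1/4}\|f\|_{W^{1,6}(B)}^{3/4}.\label{gn}
\end{gather}
If $W>0$ and $|\nabla\log W|\le C$, then
\begin{equation}\label{mult}
\|Whf\|\le C\|h\|_{0,0}\bigl(\|Wf\|+\|W\nabla f\|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $\vp$, use the embedding of $W^{1,6}$ in four variables. For $\psi$ and $\zeta$, use the parabolic embedding \cite[Chapter II, Lemma 3.3]{LSU}, which applies because $6>5$. Inequalities \eqref{ehr} and \eqref{gn} are Gagliardo--Nirenberg inequalities. For \eqref{mult}, use $\|hf\|_{L^2(B)}\le C\|h\|_{L^6(B)}\|f\|_{H^1(B)}$ and sum over the cells.
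\end{proof}

The next lemma is a special case of the $L^p$ theory of Dong and Kim \cite{DK}, after flattening the wall and subtracting the initial value.

\begin{lemma}\label{para}
Let $T<\infty$.
\begin{enumerate}
\item[{\rm(a)}] Let $P^{ij},P^i,P^0$ be bounded measurable real matrices on $(0,T)\times\Omega$. Assume that the $P^{ij}$ are Lipschitz and satisfy the Legendre--Hadamard condition. For $G\in L^6$ and $V_0\in W^{2,6}\cap W^{1,6}_0$, the problem
\[
\pd_tV-P^{ij}\pd_i\pd_jV+P^i\pd_iV+P^0V=G,\qquad V|_{\pd\Omega}=0,\qquad V(0)=V_0
\]
has a unique solution with $V,\nabla V,\nabla^2V,\pd_tV\in L^6$. Their norms are at most $C(\|G\|_{L^6}+\|V_0\|_{W^{2,6}})$.
\item[{\rm(b)}] Let $P$ be a bounded Lipschitz function on $(0,T)\times\R^3$ with $\inf P>0$. If $V,\nabla V\in L^6$ and
\[
\pd_tV-\dv(P\nabla V)=\dv G_1+G_0,\qquad V(0)=V_0,
\]
then $\|\nabla V\|_{L^6}\le C(\|(G_0,G_1)\|_{L^6}+\|V_0\|_{W^{1,6}})$.
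\end{enumerate}
The constants depend only on $K$, an upper bound for $T$, the ellipticity constant and the stated bounds for the coefficients.
\end{lemma}

In Step 2 of Proposition \ref{lin}, part (b) is applied to functions supported in $\Omega$, with $P$ a Lipschitz extension of $\mu_1/r$.

\section{A necessary condition}\label{appB}

The full existence region for planar solutions is described in \cite{WWY}. The following simple bound is enough for our remark on the order of $\delta$.

\begin{proposition}
Let $M=0$, $U>c_+$ and $u_b=u_+$, and let $\theta_b$ be constant. If there is a stationary solution $(\rho,u_1,0,0,\theta)(x_1)$ tending to $S_+$, then
\[
R\theta_b\le(4+\mu_1c_v/\kappa)U^2 .
\]
\end{proposition}

\begin{proof}
Put $\xi=-x_1$, $w=-u_1$ and $P_0:=U+R\theta_+/U\le2U$. Integration of the equations gives $\rho w=U$ and
\begin{align*}
\nu\mu_1w_\xi&=U\Bigl(w+\frac{R\theta}{w}-P_0\Bigr),\\
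\nu\kappa\theta_\xi&=U\Bigl(c_v(\theta-\theta_+)+\frac{R\theta_+}{U}(w-U)-\frac{(w-U)^2}{2}\Bigr).
\end{align*}
We may assume $R\theta_b>4U^2$. Let $(\xi_0,0]$ be the maximal interval on which $R\theta>4U^2$. It is bounded, since $\theta\to\theta_+$. On it, $w+R\theta/w\ge2P_0$. So $w$ is increasing, $w\le U$, and
\[
\nu\mu_1(w^2)_\xi\ge UR\theta\ge\frac{R\nu\kappa}{c_v}\theta_\xi .
\]
Integration over $(\xi_0,0)$ gives $\mu_1U^2\ge(\kappa/c_v)(R\theta_b-4U^2)$.
\end{proof}

\end{document}
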